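\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={$(\roman*)$},leftmargin=*}
\usepackage{fullpage,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}

\title{Pseudocharacters and Chenevier's determinants without inverting $d!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ophir proved that, over a commutative ring $A$ in which $d!$ is invertible, taking the trace identifies $d$-dimensional determinants with $d$-dimensional pseudocharacters.
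We remove the invertibility assumption and find the exact condition on $A$: the trace map is bijective for all $A$-algebras if and only if $d!$ is a nonzerodivisor and $A$ is completely integrally closed in $A[1/d!]$.
We also determine the rings over which it is always injective, always surjective, or bijective for all groups.

Our proof lets the algebra act on the ideal generated by the values of the $d$-th Frobenius form.
It also shows that the theorem of Taylor and Rouquier holds over algebraically closed fields of every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The pseudocharacters of Wiles (\cite{Wiles}) and Taylor (\cite{Taylor}) axiomatize the trace of a $d$-dimensional representation, and the determinants of Chenevier (\cite{Chenevier}) axiomatize its characteristic polynomial.
Chenevier showed that the two notions agree when $(2d)!$ is invertible in the ground ring, and Ophir (\cite[Theorem 1.1]{Ophir}) showed that inverting $d!$ is enough.
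Over arbitrary rings, Emerson and Morel (\cite{EM}) identified determinants with Lafforgue's pseudocharacters, which record all invariants of tuples of matrices rather than the trace alone.

Invertibility of $d!$ is usually made part of the definition of a pseudocharacter, but the remaining axioms make sense over any ring, and the trace of a determinant always satisfies them.
In this paper we find all the ground rings over which these axioms characterize determinants.

Throughout, $A$ is a commutative unital ring, $R$ is an associative unital $A$-algebra, and $d\geq 1$.
Let $f:R\to A$ be $A$-linear and \emph{central}, meaning that $f(xy)=f(yx)$.
Its Frobenius forms are given by $f^{[0]}=1$ and
\begin{equation}\label{eq_rec}
f^{[n+1]}(x_1,\dots,x_n,x)=f(x)f^{[n]}(x_1,\dots,x_n)-\sum_{i=1}^nf^{[n]}(x_1,\dots,x_ix,\dots,x_n).
\end{equation}
We call $f$ a \emph{$d$-dimensional pseudocharacter} if $f(1)=d$ and $f^{[d+1]}=0$.
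\emph{We do not require $d!$ to be invertible.}
A \emph{$d$-dimensional determinant} is a multiplicative polynomial law $D:R\to A$, homogeneous of degree $d$.
We write $D(1+tx)=\sum_{k=0}^d\Lambda_k(x)t^k$ and call $\Lambda_1$ the trace of $D$.
The \emph{trace map} of $R$ is the map $D\mapsto\Lambda_1$ from $d$-dimensional determinants to $d$-dimensional pseudocharacters.

For an integer $n\geq1$, we say that $A$ is \emph{$n$-closed} if $n$ is a nonzerodivisor in $A$ and $A$ is completely integrally closed in $A[1/n]$.
The latter means that $b\in A[1/n]$ lies in $A$ as soon as $n^rb^i\in A$ for some $r$ and all $i\geq 0$.
For Noetherian $A$, it just says that $A$ is integrally closed in $A[1/n]$.

\begin{thm}\label{thm_main}
The following are equivalent.
\begin{enumerate}
\item The trace map is bijective for every $A$-algebra $R$.
\item The trace map is bijective for $R=A[X]$.
\item The ring $A$ is $d!$-closed.
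\end{enumerate}
\end{thm}

Ophir's theorem is the case $A=A[1/d!]$.
Condition $(iii)$ also holds, for all $d$ at once, in every Noetherian normal domain of characteristic zero, such as $\Z$ or $\Z_p[[X_1,\dots,X_r]]$.
It fails in $\Z[\sqrt5]$ for all $d\geq2$.

Injectivity and surjectivity can be characterized separately. Consider the following conditions.
\begin{itemize}
\item[(N)] No nonzero nilpotent element of $A$ is killed by $d!$.
\item[(E)] For every ideal $I\ni d!$, every $A$-linear endomorphism of $I$ is multiplication by an element of $A$.
\end{itemize}
Both hold in fields and in Noetherian normal domains of any characteristic.

\begin{thm}\label{thm_separate}
\leavevmode
\begin{enumerate}
\item The trace map is injective for every $R$ if and only if $d!$ is a nonzerodivisor in $A$.
\item It is surjective for every $R$ that admits an $A$-algebra homomorphism to $A$ if and only if it is surjective for every monoid algebra, if and only if {\rm(N)} and {\rm(E)} hold.
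\item It is surjective for every $R$ if and only if {\rm(N)} and {\rm(E)} hold and every prime $p\leq d$ other than $d-1$ is a nonzerodivisor in $A$.
\end{enumerate}
\end{thm}

If only groups are considered, the condition for bijectivity is weaker.
For instance, $A=\F_2$ satisfies it when $d=2$ or $d=3$.

\begin{thm}\label{thm_groups}
The trace map of $A[G]$ is bijective for every group $G$ if and only if $A$ is $\lfloor d/2\rfloor!$-closed and the natural map $A^\times\to\Aut_A(I)$ is bijective for every ideal $I\ni d!$.
\end{thm}

The difficulty is to construct a determinant from a pseudocharacter $f$, since the formula $D(x)=f^{[d]}(x,\dots,x)/d!$ used in \cite{Chenevier,Ophir} is not available.
We use instead the ideal $I_f\subset A$ generated by all the values of $f^{[d]}$.
It contains $f^{[d]}(1,\dots,1)=d!$, and it plays the role of the top exterior power of a representation.
We define $D(x)$ to be the operator
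\[f^{[d]}(y_1,\dots,y_d)\longmapsto f^{[d]}(xy_1,\dots,xy_d).\]
Ophir's product formula shows that this is well defined on $I_f$ modulo a square-zero ideal.
This leads to the following criterion, proved in Section \ref{sec_construct}.

\begin{prop}\label{prop_key}
Let $f:R\to A$ be a $d$-dimensional pseudocharacter.
If $A\to\End_A(I_f)$ is bijective, for example if $I_f=A$, then $f$ is the trace of exactly one $d$-dimensional determinant.
\end{prop}

\begin{cor}\label{cor_fields}
Let $k$ be an algebraically closed field of any characteristic, $R$ a $k$-algebra, and $f:R\to k$ a central linear map with $f^{[d]}\neq0$ and $f^{[d+1]}=0$.
Then $f$ is the trace of a $d$-dimensional semisimple representation of $R$, unique up to isomorphism.
\end{cor}

When $d!\neq0$ in $k$, this is the theorem of Taylor (\cite{Taylor}) and Rouquier (\cite{Rouquier}).
Rouquier did not assume $d!\neq 0$, but Bella\"iche and Chenevier found a gap in the proof of his Lemma 4.1, and hence of his Theorem 4.2, without that assumption (see \cite[Chapter 1]{BC} and the introduction of \cite{Chenevier}).

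Sections \ref{sec_main} and \ref{sec_groups} contain the proofs of the three theorems.
In Section \ref{sec_further} we prove Corollary \ref{cor_fields}, compare deformations, and bound the failure of bijectivity over an arbitrary ring.

\section{Constructing a determinant}\label{sec_construct}

\subsection{Preparation on ideals}

For an ideal $I\subset A$, let $\mu_I:A\to\End_A(I)$ be the natural map.
We call $I$ \emph{faithful} if $\Ann(I)=\ker\mu_I$ is zero.
The first lemma is standard.

\begin{lem}\label{lem_end}
Let $I$ be faithful and $B=\End_A(I)$.
Then $B$ is a commutative ring containing $A$, and $I$ is an ideal of $B$.
No nonzero element of $B$ kills a power of $I$, and nonzerodivisors of $A$ remain nonzerodivisors in $B$.
\end{lem}
\begin{proof}
Let $u,v\in B$ and $a,b\in I$.
From $u(ab)=u(a)b$ we see that the product $ua$ in $B$ is $u(a)\in I$.
If $u$ vanishes on $I^r$, then $I^{r-1}u(I)=0$, so $u=0$.
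Since $uv(ab)=u(a)v(b)=vu(ab)$, it follows that $uv=vu$.
Finally, if $cu=0$ for a nonzerodivisor $c\in A$, then $cu(I)=0$, so $u=0$.
\end{proof}

\begin{lem}\label{lem_closed}
The ring $A$ is $n$-closed if and only if $\mu_I$ is bijective for every ideal $I\ni n$.
\end{lem}
\begin{proof}
All these maps are injective exactly when $n$ is a nonzerodivisor, which we now assume.
An endomorphism $u$ of $I\ni n$ is multiplication by $u(n)/n$, so
\[\End_A(I)=\{b\in A[1/n]\mid bI\subset I\}.\]
Such a $b$ satisfies $nb^i\in A$ for all $i$, so it lies in $A$ if $A$ is $n$-closed.

Conversely, assume the maps $\mu_I$ are surjective, and let $b\in A[1/n]$ satisfy $n^rA[b]\subset A$ with $r\geq1$.
Then $B=A+n^{r-1}A[b]$ is a ring, and $nB$ is an ideal of $A$ that contains $n$ and is stable under $B$.
Hence $B=A$, that is, $n^{r-1}A[b]\subset A$.
Descending on $r$ gives $b\in A$.
\end{proof}

\begin{lem}\label{lem_ann}
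Assume {\rm(N)}, and let $I\ni d!$ be an ideal.
Then $I\cap\Ann(I)=0$, and $I\oplus\Ann(I)$ is faithful.
If {\rm(E)} also holds, then $\Ann(I)$ is generated by an idempotent.
\end{lem}
\begin{proof}
An element of $I\cap\Ann(I)$, or of the annihilator of $I+\Ann(I)$, has square zero and is killed by $d!$.
It is therefore zero.
Under (E), the projection of $I\oplus\Ann(I)$ onto $\Ann(I)$ is multiplication by some $e\in A$.
Then $e\in\Ann(I)$ and $e$ acts as the identity on $\Ann(I)$, so $e^2=e$ and $\Ann(I)=eA$.
\end{proof}

\subsection{Preparation on determinants}

Let $\Gamma=\Gamma^d_A(R)$ be the algebra of divided powers of degree $d$, and let $\gamma:R\to\Gamma$ be the universal homogeneous law of degree $d$.
We use the following facts from \cite{Chenevier}; the first is due to Roby.
\begin{itemize}
\item[(C1)] Composition with $\gamma$ identifies linear maps on $\Gamma$ with homogeneous laws of degree $d$ on $R$, and algebra homomorphisms with multiplicative laws. Thus, for a commutative $A$-algebra $B$, determinants $D:R\otimes_AB\to B$ correspond to $A$-algebra homomorphisms $\tilde D:\Gamma\to B$ (\S1.1 and Proposition 1.6).
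\item[(C2)] Every determinant on $A[X]$ comes from the representation sending $X$ to the companion matrix of $D(t-X)$ (Example 1.7). In particular, Newton's identities hold for every determinant.
\item[(C3)] A determinant on a group $G$ is determined by the elements $\Lambda_k(g)$, $g\in G$, and descends to any subring that contains them (Lemma 1.12 and Corollary 1.14).
\item[(C4)] A determinant on an algebra over an algebraically closed field is the determinant of a semisimple representation, unique up to isomorphism (Theorem 2.12).
\end{itemize}

Write $\gamma(1+tx)=\sum_k\lambda_k(x)t^k$, so that $\Lambda_k(x)=\tilde D(\lambda_k(x))$.
The multiplicative law $x\mapsto x^{\otimes d}$ gives an algebra homomorphism $\Gamma\to R^{\otimes d}$ whose image consists of $S_d$-invariant tensors.
We use it to form the products $sy$ and $ys$, for $s\in\Gamma$ and $y\in R^{\otimes d}$.
It sends $\lambda_1(x)$ to
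\[\theta(x)=x\otimes1\otimes\dots\otimes1+\dots+1\otimes\dots\otimes1\otimes x.\]

Let $f:R\to A$ be central and linear.
For $\sigma\in S_n$, let $f^\sigma(x_1,\dots,x_n)$ be the product of the $f(x_{i_1}\cdots x_{i_r})$ over the cycles $(i_1\,\dots\,i_r)$ of $\sigma$.
Then (\cite[Lemma 2.2]{Rouquier})
\begin{equation}\label{eq_cycle}
f^{[n]}=\sum_{\sigma\in S_n}\sgn(\sigma)f^\sigma .
\end{equation}
In particular, $f^{[n]}$ is symmetric and multilinear.
We denote by $\Phi:R^{\otimes d}\to A$ the linear form defined by $f^{[d]}$; its image is $I_f$.
By \eqref{eq_rec}, the values of $f^{[n+1]}$ lie in the ideal generated by those of $f^{[n]}$, and
\begin{equation}\label{eq_one}
f^{[n+1]}(x_1,\dots,x_n,1)=(f(1)-n)f^{[n]}(x_1,\dots,x_n).
\end{equation}
Hence $\Phi(1)=d!$ if $f(1)=d$.

The first assertion of the next lemma is in \cite[Lemma 1.12]{Chenevier}.

\begin{lem}\label{lem_trace}
Let $D$ be a $d$-dimensional determinant with trace $f$.
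Then $f$ is a $d$-dimensional pseudocharacter, $f^{[d]}(y_1,\dots,y_d)$ is the coefficient of $t_1\cdots t_d$ in $D(\sum t_iy_i)$, and
\begin{equation}\label{eq_eigen}
\tilde D(s)\Phi(y)=\Phi(sy)\qquad(s\in\Gamma,\ y\in R^{\otimes d}).
\end{equation}
In particular, if $I_f$ is faithful, no other $d$-dimensional determinant has trace $f$.
\end{lem}
\begin{proof}
Let $c_n(x_1,\dots,x_n)$ be the coefficient of $t_1\cdots t_n$ in $D(1+\sum t_ix_i)$.
It is symmetric, and $c_1=f$ is linear, being a homogeneous law of degree one.
Apply $D$ to
\[\Big(1+\sum_{i=1}^nt_ix_i\Big)(1+tx)=1+\sum_{i=1}^nt_ix_i+tx+\sum_{i=1}^nt_it\,x_ix\]
and compare the coefficients of $t_1\cdots t_nt$. This gives
\[c_n(x_1,\dots,x_n)f(x)=c_{n+1}(x_1,\dots,x_n,x)+\sum_{i=1}^nc_n(x_1,\dots,x_ix,\dots,x_n).\]
The symmetry of $c_2$ shows that $f$ is central, and $c_n=f^{[n]}$ by \eqref{eq_rec}.
Homogeneity of $D$ gives $f(1)=d$, $c_{d+1}=0$, and the stated description of $c_d$.
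Multiplicativity now gives
\[D(x)f^{[d]}(y_1,\dots,y_d)=f^{[d]}(xy_1,\dots,xy_d).\]
This holds after any extension of scalars.
So the two sides of \eqref{eq_eigen}, as linear forms in $s$, define the same polynomial law, and they are equal by (C1).
\end{proof}

\subsection{The action on the ideal $I_f$}

In this subsection, $f$ is a $d$-dimensional pseudocharacter.
Identity \eqref{eq_product} below is Ophir's product formula (\cite[Proposition 1.3]{Ophir}).
We include a short version of his induction, to make clear that no division is involved.

\begin{lem}\label{lem_identities}
For $y,z\in R^{\otimes d}$, $s\in\Gamma$ and $x\in R$, we have
\[\Phi(y\theta(x))=f(x)\Phi(y),\qquad\Phi(ys)\Phi(z)=\Phi(y)\Phi(sz),\qquad\Phi(ys)=\Phi(sy).\]
\end{lem}
\begin{proof}
By \eqref{eq_rec}, the first identity is a restatement of $f^{[d+1]}=0$.

Let $\theta_n(x_1,\dots,x_n)$ be the sum, over all injections $\iota:\{1,\dots,n\}\to\{1,\dots,d\}$, of the tensor with $x_j$ in position $\iota(j)$ and $1$ elsewhere. Then
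\[\theta_{n+1}(x_1,\dots,x_n,x)=\theta_n(x_1,\dots,x_n)\theta(x)-\sum_{i=1}^n\theta_n(x_1,\dots,x_ix,\dots,x_n).\]
Comparing with \eqref{eq_rec}, we get $\Phi(y\theta_n(x_1,\dots,x_n))=\Phi(y)f^{[n]}(x_1,\dots,x_n)$ by induction on $n$.
For $n=d$ this reads
\begin{equation}\label{eq_product}
\Phi(y)\Phi(z)=\Phi(y\,\nu(z)),\qquad\text{where }\nu(z)=\sum_{\sigma\in S_d}\sigma(z).
\end{equation}
The image of $s$ in $R^{\otimes d}$ is invariant, so $\nu(sz)=s\,\nu(z)$.
Both sides of the second identity are therefore equal to $\Phi(ys\,\nu(z))$.

Finally, for pure tensors $y$ and $w$, centrality gives
\[f(y_{i_1}w_{i_1}\cdots y_{i_r}w_{i_r})=f(w_{i_r}y_{i_1}w_{i_1}y_{i_2}\cdots w_{i_{r-1}}y_{i_r}).\]
Hence $f^\sigma(yw)=f^\sigma(\sigma(w)y)$, where $\sigma(w)$ has $w_i$ in position $\sigma(i)$.
By linearity this holds for all $y$ and $w$.
Taking for $w$ the image of $s$, the third identity follows from \eqref{eq_cycle}.
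\end{proof}

\begin{prop}\label{prop_action}
Let $\bar I=I_f/(I_f\cap\Ann(I_f))$, and let $\bar\Phi:R^{\otimes d}\to\bar I$ be the surjection induced by $\Phi$.
The rule $L(s)\bar\Phi(z)=\bar\Phi(sz)$ defines an $A$-algebra homomorphism $L:\Gamma\to\End_A(\bar I)$ with commutative image $B$.
The corresponding $B$-valued determinant has trace $f\otimes B$.
\end{prop}
\begin{proof}
Suppose that $\bar\Phi(z)=0$.
Then $\Phi(y)\Phi(sz)=\Phi(ys)\Phi(z)=0$ for all $y$, so $\bar\Phi(sz)=0$.
Thus $L$ is well defined, and it is clearly an algebra homomorphism.
Using the third identity of Lemma \ref{lem_identities} twice,
\[L(s')L(s)\bar\Phi(z)=L(s')\bar\Phi(zs)=\bar\Phi(s'zs)=\bar\Phi(ss'z)=L(s)L(s')\bar\Phi(z).\]
Lastly, $\Phi(\theta(x)z)=\Phi(z\theta(x))=f(x)\Phi(z)$, so $L(\lambda_1(x))$ is multiplication by $f(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
The ideal $I_f$ is faithful, so $\bar I=I_f$ and $B=A$ in Proposition \ref{prop_action}.
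This gives existence, and Lemma \ref{lem_trace} gives uniqueness.
\end{proof}

\section{Test pseudocharacters and the proofs of Theorems \ref{thm_main} and \ref{thm_separate}}\label{sec_main}

\subsection{Test pseudocharacters}

To see that our conditions are necessary, we use matrices over a ring $B\supset A$ whose powers have their traces in $A$.

\begin{lem}\label{lem_test}
Let $I$ be a faithful ideal, $B=\End_A(I)$, and $c\in M_d(B)$ a matrix with $\tr(c^n)\in A$ for all $n\geq0$.
Then $\det(t-c)\in A[t]$ in each of the following cases.
\begin{enumerate}
\item The trace map of $A[X]$ is surjective, and $d!$ is a nonzerodivisor in $A$.
\item The trace map of every monoid algebra is surjective.
\item The trace map of every group algebra is surjective, $c$ is invertible, and $\tr(c^n)\in A$ for all $n\in\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $d\geq2$.
In case $(i)$, let $R=A[X]$ and define $\rho:R\to M_d(B)$ by $\rho(X)=c$.
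In case $(ii)$, respectively $(iii)$, let $H$ be the monoid, respectively the group, generated by $c$ and the elementary matrices $1+aE_{ij}$ with $a\in I$ and $i\neq j$.
Let $R=A[H]$, and let $\rho$ be the natural representation.
Every element of $H$ is congruent to a power of $c$ modulo $M_d(I)$.
So in all cases $f=\tr\circ\rho$ is an $A$-valued pseudocharacter.

We claim that $I_fB$ is a faithful ideal of $B$.
In case $(i)$ it contains $d!$.
In the other cases $\rho(R)$ contains $IE_{ij}$ for $i\neq j$, hence also $I^2E_{ii}$.
Since $\tr^{[d]}(a_1E_{11},\dots,a_dE_{dd})=a_1\cdots a_d$, we get $I_f\supset I^{2d}$.
In all cases the claim follows from Lemma \ref{lem_end}.

By assumption, $f$ is the trace of an $A$-valued determinant $D$.
By Lemma \ref{lem_trace} over $B$, the determinants $D\otimes B$ and $\det\circ\rho$ coincide.
Hence $\det(t-c)\in A[t]$.
\end{proof}

\begin{lem}\label{lem_prime}
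Let $I$ be a faithful ideal containing an integer $n\geq 1$, and suppose that $B=\End_A(I)$ is larger than $A$.
Then there are a prime $p\mid n$ and an element $u\in B\setminus A$ with $p\Z[u]\subset A$.
\end{lem}
\begin{proof}
We have $nB\subset I\subset A$.
So the least positive integer $r$ with $rB\subset A$ divides $n$, and $r>1$.
Take a prime $p\mid r$ and an element $u\in(r/p)B\setminus A$.
\end{proof}

\begin{lem}\label{lem_companion}
Let $C$ be a commutative ring and $p$ a prime.
Let $F,F_0\in C[t]$ be monic, with $F\equiv F_0(t^p)(t-1)^r\pmod p$, and let $c$ be the companion matrix of $F$.
Then $\tr(c^n)\in r+pC$ for all $n\geq0$, and for all $n\in\Z$ if $c$ is invertible.
\end{lem}
\begin{proof}
We may assume $p=0$ in $C$.
Over a finite free extension of $C$, we can write $F=(t-1)^r\prod_j(t-\alpha_j)^p$.
There $\tr(c^n)=r+p\sum_j\alpha_j^n=r$.
\end{proof}

For a prime $p\leq d$, let $c_p(U)\in M_d(\Z[U])$ be the companion matrix of $(t^p-U)(t-1)^{d-p}$. Then
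\begin{equation}\label{eq_cp}
\det c_p(U)=\pm U,\qquad\tr(c_p(U)^n)\in\Z+p\Z[U]\quad(n\geq0).
\end{equation}

\begin{lem}\label{lem_AX}
If the trace map of $A[X]$ is injective, then $d!$ is a nonzerodivisor.
If it is surjective, then {\rm(N)} holds.
\end{lem}
\begin{proof}
Suppose that $pa=0$, with $a\neq0$ and $p\leq d$ prime.
By \eqref{eq_cp}, the representations $X\mapsto c_p(a)$ and $X\mapsto c_p(0)$ have the same trace and different determinants.

Suppose that (N) fails. Then there is $\epsilon\neq0$ with $\epsilon^2=0$ and $d!\,\epsilon=0$.
Define $f$ by $f(1)=d$, $f(X^{d+1})=\epsilon$, and $f(X^i)=0$ for all other $i$.
We check that $f^{[d+1]}$ vanishes on monomials.
If one of the arguments is $1$, this follows from \eqref{eq_one}.
Otherwise only the $d!$ cycles of length $d+1$ contribute to \eqref{eq_cycle}, and they all contribute the same multiple of $\epsilon$.
So $f$ is a $d$-dimensional pseudocharacter.
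If it were the trace of a determinant, (C2) and the Cayley--Hamilton theorem would make $f(X^{d+1})$ a linear combination of $f(X),\dots,f(X^d)$, which are all zero.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $d!\in I_f$, Lemma \ref{lem_closed} and Proposition \ref{prop_key} show that $(iii)$ implies $(i)$.
Clearly $(i)$ implies $(ii)$.

Assume $(ii)$.
By Lemma \ref{lem_AX}, $d!$ is a nonzerodivisor, so every ideal $I\ni d!$ is faithful.
Suppose that $\End_A(I)\neq A$, and take $p\leq d$ and $u$ as in Lemma \ref{lem_prime}.
By \eqref{eq_cp}, Lemma \ref{lem_test}$(i)$ applies to $c_p(u)$.
It gives $u\in A$, a contradiction.
Now $(iii)$ follows from Lemma \ref{lem_closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_separate}]
Part $(i)$ follows from Lemmas \ref{lem_trace} and \ref{lem_AX}.

$(ii)$ A monoid algebra admits a homomorphism to $A$.
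Assume that the trace map is surjective for monoid algebras.
Then (N) holds by Lemma \ref{lem_AX}.
An endomorphism of $I\ni d!$ extends by zero to $I\oplus\Ann(I)$, so by Lemma \ref{lem_ann} it is enough to verify (E) for faithful ideals.
This is done as in the previous proof, using Lemma \ref{lem_test}$(ii)$.

Conversely, assume (N) and (E).
Let $\chi:R\to A$ be an $A$-algebra homomorphism and $f$ a $d$-dimensional pseudocharacter.
Let $I_n$ be the ideal generated by the values of $f^{[n]}$, so that
\[A=I_0\supset I_1\supset\dots\supset I_d\ni d!,\qquad I_{d+1}=0.\]
By Lemma \ref{lem_ann}, $\Ann(I_n)=e_nA$ for idempotents $e_n$, with $e_0=0$ and $e_{d+1}=1$.
Thus $A=\prod_{n=0}^dA_n$, where $A_n=(e_{n+1}-e_n)A$, and it suffices to construct a determinant over each $A_n$.

Over $A_n$ we have $f^{[n+1]}=0$, and the ideal $I_nA_n$ is faithful.
By \eqref{eq_one}, $d=f(1)=n$ in $A_n$.
As $I_nA_n$ is a direct summand of $I_n$, its endomorphisms are scalars by (E).
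Proposition \ref{prop_key} therefore gives an $n$-dimensional determinant $D_n$ over $A_n$ with trace $f$; for $n=0$ we take $D_0=1$.
The product $D_n\chi^{d-n}$ is a $d$-dimensional determinant over $A_n$, and its trace is $f+(d-n)\chi=f$.

$(iii)$ Assume the stated conditions.
The argument just given uses $\chi$ only over the nonzero factors $A_n$ with $n<d$.
For such a factor, some prime divisor of $d-n$ is a zerodivisor in $A$.
That prime must be $d-1$, which forces $n=1$.
But over $A_1$ the map $f$ is itself an algebra homomorphism, and we can use it as $\chi$.

Conversely, assume that the trace map is always surjective, so that (N) and (E) hold.
Let $p\leq d$ be a prime that is a zerodivisor.
By Lemma \ref{lem_ann}, $A=A'\times A''$ with $A'=\Ann(pA)\neq0$.
Since $p=0$ in $A'$, the map
\[f:M_{d-p}(A')\times M_{d+1}(A')\times A''\to A,\qquad f(x,y,a)=(\tr x,\,da),\]
is a $d$-dimensional pseudocharacter; the first factor is omitted if $p=d$.
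Take a determinant with trace $f$, and extend scalars to an algebraically closed field $k$ over $A'$.
By (C4) we get a $d$-dimensional representation with trace $f$.
It kills $M_{d+1}(k)$, so $p<d$ and it consists of $r$ copies of the standard representation of $M_{d-p}(k)$.
Comparing traces and dimensions gives $r\equiv1\pmod p$ and $(r-1)(d-p)=p$.
Hence $p=d-1$.
\end{proof}

\section{Group algebras and the proof of Theorem \ref{thm_groups}}\label{sec_groups}

Let $m=\lfloor d/2\rfloor$, and let $q$ be the product of the primes $p$ with $m<p\leq d$.
Each of them divides $d!$ exactly once.
So $d!=qh$, where $h$ has the same prime factors as $m!$.
The maps $A^\times\to\Aut_A(I)$ are injective for all $I\ni d!$ if and only if
\begin{equation}\label{eq_units}
u\in A^\times,\quad d!\,(u-1)=0\quad\Longrightarrow\quad u=1.
\end{equation}
Taking $u-1$ nilpotent, we see that \eqref{eq_units} implies (N).

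\begin{proof}[Proof of Theorem \ref{thm_groups}]
\emph{Necessity.}
Assume that the trace map is bijective for all groups.
We replace $c_p(U)$ by two kinds of invertible matrices.
For a prime $p\leq m$, let $b_p(U)$ be the companion matrix of $(t^{2p}-Ut^p+1)(t-1)^{d-2p}$.
By the Chinese remainder theorem, there is also a monic polynomial of degree $d$ over $\Z[U^{\pm1}]$, with constant term $(-1)^dU$, that is congruent to $(t^p+(-1)^pU)(t-1)^{d-p}$ modulo each prime $p\mid q$.
Its companion matrix $b(U)$ has determinant $U$.
By Lemma \ref{lem_companion},
\begin{equation}\label{eq_b}
\tr(b_p(U)^n)\in\Z+p\Z[U],\qquad\tr(b(U)^n)\in\Z+q\Z[U^{\pm1}]\qquad(n\in\Z).
\end{equation}

If $pa=0$ with $p\leq m$ prime, then $b_p(a)$ and $b_p(0)$ define representations of $\Z$ with the same trace.
Their characteristic polynomials must agree, so $a=0$.
Thus $m!$ and $h$ are nonzerodivisors.
If $u$ is a unit with $d!(u-1)=0$, then $q(u-1)=0$, and comparing $b(u)$ with $b(1)$ in the same way gives $u=1$.
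So \eqref{eq_units} and (N) hold.

Suppose that $\End_A(I)\neq A$ for some ideal $I\ni m!$, and take $p\leq m$ and $u$ as in Lemma \ref{lem_prime}.
Lemma \ref{lem_test}$(iii)$, applied to $b_p(u)$, gives $u\in A$, a contradiction.
By Lemma \ref{lem_closed}, $A$ is $m!$-closed.

Finally, let $u$ be an automorphism of an ideal $I\ni d!$.
Extending $u$ by the identity of $\Ann(I)$, we may assume that $I$ is faithful.
Let $B=\End_A(I)$.
The ring $B'=A+qB$ has no $h$-torsion and satisfies $hB'\subset A$.
So it embeds in $A[1/m!]$, and it equals $A$ because $A$ is $m!$-closed.
By \eqref{eq_b}, Lemma \ref{lem_test}$(iii)$ applies to $b(u)$ and to $b(u^{-1})$.
Hence $u\in A^\times$.

\emph{Sufficiency.}
Assume the two conditions on $A$, and let $G$ be a group.
For any determinant $D$ and any $g\in G$, the identity $D(t+g)=D(g)D(1+tg^{-1})$ gives
\begin{equation}\label{eq_dual}
\Lambda_{d-k}(g)=D(g)\Lambda_k(g^{-1}).
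\end{equation}
The trace $f$ of $D$ determines $\Lambda_k(g)$ for $k\leq m$, by Newton's identities.
It determines $d!\,D(g)=f^{[d]}(g,\dots,g)$, and hence the unit $D(g)$, by \eqref{eq_units}.
By \eqref{eq_dual} and (C3), the trace map is injective.

Now let $f$ be a $d$-dimensional pseudocharacter of $A[G]$.
By Lemma \ref{lem_ann}, $\bar I=I_f$ in Proposition \ref{prop_action}.
So $g\mapsto L(\gamma(g))$ is a homomorphism $\delta:G\to\Aut_A(I_f)=A^\times$, and
\begin{equation}\label{eq_delta}
\Phi(g^{\otimes d}y)=\delta(g)\Phi(y).
\end{equation}
Let
\[C=A[1/d!]\times\prod_{\mathfrak p}K_{\mathfrak p},\]
where $\mathfrak p$ runs over the prime ideals of $A$ that contain $d!$ but not $m!$, and $K_{\mathfrak p}$ is an algebraic closure of the residue field at $\mathfrak p$.
An element $a\in A$ with zero image in $C$ is killed by a power of $d!$ and lies in every prime ideal not containing $m!$.
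Then $m!\,a$ is nilpotent, so repeated use of (N) gives $m!\,a=0$, and $a=0$.
Thus $A\subset A[1/m!]\subset C$.

We claim that over each factor of $C$ there is a $d$-dimensional determinant with trace $f$ whose restriction to $G$ is $\delta$.
If $I_f$ generates the unit ideal of the factor, this follows from Proposition \ref{prop_key}, by comparing \eqref{eq_eigen} with \eqref{eq_delta}.
Otherwise the factor is a field $K$ of characteristic $p$, with $m<p\leq d$, over which $f^{[d]}=0$.
Let $n<d$ be the least integer with $f^{[n+1]}=0$ over $K$.
By \eqref{eq_one}, $n\equiv d\pmod p$, so $n=d-p$.
Let $D'$ be the $n$-dimensional determinant over $K$ with trace $f$ given by Proposition \ref{prop_key}, or $D'=1$ if $n=0$.
Since $K$ is perfect, there is a character $\psi:G\to K^\times$ with $\psi(g)^p=\delta(g)/D'(g)$.
Viewing $\psi$ as a one-dimensional determinant, the product $D'\psi^p$ proves the claim.

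By (C1), these determinants combine to a $C$-valued determinant $D$.
Let $g\in G$ and $k\leq m$.
By Newton's identities, $a=\Lambda_k(g)$ lies in $A[1/m!]$.
By \eqref{eq_eigen} with $y=1$,
\[qh\,a^i=\Phi(\lambda_k(g)^i\cdot 1)\in A\qquad(i\geq0).\]
Some power of $m!$ also carries $ha^i$ into $A$, and $q$ is prime to $m!$, so $ha^i\in A$ for all $i$.
Since $A$ is $m!$-closed, $a\in A$.
As $D(g)=\delta(g)\in A$, \eqref{eq_dual} shows that all the $\Lambda_k(g)$ lie in $A$.
By (C3), $D$ descends to $A$.
\end{proof}

\section{Fields, local rings, and arbitrary rings}\label{sec_further}

\subsection{Fields and local rings}

\begin{proof}[Proof of Corollary \ref{cor_fields}]
We have $I_f=k$, and $f(1)=d$ by \eqref{eq_one}.
Apply Proposition \ref{prop_key} and (C4).
\end{proof}

For deformations, it is enough that the residue characteristic exceed the multiplicities rather than the dimension.
In particular, the next result covers the residually multiplicity free case in every characteristic.

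\begin{cor}
Let $A$ be a local ring with residue field $k$ of characteristic $p>0$, and let $\bar D$ be a $d$-dimensional determinant of $R\otimes_Ak$, with trace $\bar f$.
Suppose that each constituent of the associated semisimple representation over $\bar k$ has multiplicity less than $p$.
Then the trace map is a bijection from the $d$-dimensional determinants lifting $\bar D$ to the $d$-dimensional pseudocharacters lifting $\bar f$.
\end{cor}
\begin{proof}
Let the constituents have dimensions $d_i$ and multiplicities $m_i$.
The algebra $R\otimes_A\bar k$ surjects onto $\prod_iM_{d_i}(\bar k)$.
Choose $y_1,\dots,y_d$ mapping to the diagonal matrix units, each unit of the $i$-th factor being taken $m_i$ times.
The coefficient of $t_1\cdots t_d$ in $\bar D(\sum t_jy_j)$ is $\prod_i(m_i!)^{d_i}\neq0$.
By Lemma \ref{lem_trace}, $\bar f^{[d]}\neq0$, so $I_f=A$ for every pseudocharacter $f$ lifting $\bar f$.
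By Proposition \ref{prop_key}, $f$ is the trace of a unique determinant, and by uniqueness over $k$ this determinant lifts $\bar D$.
\end{proof}

\subsection{Arbitrary rings}

Let $A$ and $R$ be arbitrary.
The functor sending a commutative $A$-algebra $B$ to the set of $d$-dimensional pseudocharacters $R\otimes_AB\to B$ is represented by a quotient $P$ of the symmetric algebra of the $A$-module $R$.
Determinants are represented by $Q=\Gamma^{\mathrm{ab}}$, and the trace map corresponds to a homomorphism $\tau:P\to Q$.
Let $J\subset P$ be the ideal $I_f$ of the universal pseudocharacter $f$.

\begin{thm}\label{thm_universal}
We have $J\cdot\coker\tau=0$ and $J^2\cdot\ker\tau=0$.
In particular, $\coker\tau$ is killed by $d!$ and $\ker\tau$ is killed by $(d!)^2$.
\end{thm}
\begin{proof}
The ideal $J$ is generated by the $\Phi(y)$, $y\in R^{\otimes d}$.
Let $s\in\Gamma$ have image $\bar s\in Q$.
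Applied to the universal determinant, \eqref{eq_eigen} gives $\bar s\,\tau(\Phi(y))=\tau(\Phi(sy))$.
Hence $\tau(J)Q\subset\tau(P)$.

Let $\bar J=J/(J\cap\Ann(J))$.
Proposition \ref{prop_action} gives a commutative $P$-algebra $B\subset\End_P(\bar J)$ over which $f$ is the trace of a determinant.
So $P\to B$ factors through $\tau$, and $\ker\tau$ acts as zero on $\bar J$.
This means that $J\cdot\ker\tau\subset\Ann(J)$.
\end{proof}

We do not know whether $d!$ always kills $\ker\tau$.
The following examples show that the bound $d!$ for the cokernel is optimal, and that neither power of $J$ can be lowered.

\begin{exmp}
Let $A=\Z$ and $R=\Z[X]$.
Then $Q$ is the ring of symmetric polynomials in $X_1,\dots,X_d$, and $\tau(P)$ is generated by the power sums $p_i$.
The products of power sums of total degree $d$ are linearly independent, and the coefficient of $p_1^d$ in $X_1\cdots X_d$ is $1/d!$.
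So $X_1\cdots X_d$ has order exactly $d!$ in $\coker\tau$.
\end{exmp}

\begin{exmp}
Let $A=\F_2$, $R=M_2(\F_2)$ and $d=4$.
Consider $f_\epsilon=(1+\epsilon)\tr$, with values in $\F_2[\epsilon]/(\epsilon^2)$.
For $n\geq3$ we have $\tr^{[n]}=0$, so \eqref{eq_cycle} gives
\[f_\epsilon^{[n]}(y)=\epsilon\sum_{\sigma\text{ even}}\tr^\sigma(y)=\epsilon\tr(y\,\alpha_n)\qquad(y\in R^{\otimes n}),\]
where $\alpha_n$ is the sum of the even permutations acting on $(\F_2^2)^{\otimes n}$.
The operator $\alpha_n$ vanishes exactly when every standard basis tensor has a stabilizer of even order in the alternating group.
These orders are $60,12,6$ for $n=5$, and $12,3,2$ for $n=4$.
So $f_\epsilon$ is a $4$-dimensional pseudocharacter, and the corresponding map $P\to\F_2[\epsilon]/(\epsilon^2)$ is nonzero on $J$.

This map sends $z=f(E_{11})\in P$ to the unit $1+\epsilon$, so $z^rJ\neq0$ for all $r$.
On the other hand, by (C4), every geometric point of $Q$ corresponds to two copies of the standard representation, whose trace is zero.
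So $\tau(z)$ is nilpotent, and $z^r\in\ker\tau$ for some $r$.
Hence $J\cdot\ker\tau\neq0$.
\end{exmp}

\end{document}
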